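# Nonlinearly Stable Dynamic Domains in a Ferromagnet with the Full Dipolar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau-Lifshitz equation with exchange, easy-plane anisotropy and the exact dipolar field is analysed for a finite cylinder in a circularly polarised pump. For weak damping, a dipolar field small compared with the anisotropy, a long sample and strong applied fields, dynamic domain states with any prescribed number of walls are proved to be nonlinearly stable in three dimensions. The stray field selects the wall positions, which relax along the gradient of an explicit potential. The magnetisation curve and the saturated power absorption follow.

---

The uniform precession of a ferromagnet in a transverse pump field breaks down when the pump exceeds a threshold [1]. Spin-wave expansions account for the onset but do not reach the states far beyond it. In that region Elmer [2] observed domains in a simulation. Plefka [3] then obtained such dynamic domains analytically, in a model whose only interaction is the mean demagnetising field. All but four modes of these states are undamped. Their stability is thus at best marginal, and the shape and position of the domains are arbitrary.

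Exchange and an easy-plane anisotropy were added in [4,5]. One-dimensional simulations showed precessing walls, and a formal multiple-scale expansion gave reduced equations and the profile of a planar wall. The stability calculation reported in [5] leaves out the walls; a Lyapunov function for weak damping is mentioned but not given. Films were studied in [6]. None of these models contains the stray field, and [4,5] close with the expectation that it selects the wall positions and may create regular patterns. The rigorous results known to me concern other situations: one or two walls in a one-dimensional wire with a local effective field [7], and weakly forced Néel walls [8].

This letter treats the complete equation in a finite three-dimensional sample. I prove that it has dynamic domain states with any given number of walls, that they withstand all small disturbances for all times, and that the stray field moves the walls down an explicit potential. The result holds in an asymptotic parameter range which comes arbitrarily close to resonance.

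The sample is $V=\Sigma\times(0,L)$, where the cross-section $\Sigma$ is any smooth, bounded, connected planar domain. In the frame rotating with the pump frequency $\omega$ about the axis $\mathbf e_z$,

$$\partial_t\mathbf m=-\mathbf m\times(\mathbf H-\omega\mathbf e_z)-\Gamma\,\mathbf m\times(\mathbf m\times\mathbf H),\tag{1}$$

$$\mathbf H=h_\parallel\mathbf e_z+h_\perp\mathbf e_x+\Delta\mathbf m-m_z\mathbf e_z-\delta\,\mathcal D_{\omega t}\mathbf m,\tag{2}$$

with $|\mathbf m|=1$ and vanishing normal derivative on the surface. The units make the exchange and anisotropy coefficients equal to 1, and $\delta$ is the ratio of $4\pi M_s$ to the anisotropy field. The dipolar operator $\mathcal D$ has the symbol $\mathbf k\mathbf k^T/k^2$ and acts on $\mathbf m$ continued by zero. In the rotating frame it becomes $\mathcal D_\theta=e^{-\theta\mathbf e_z\times}\mathcal De^{\theta\mathbf e_z\times}$, so it remains time dependent.

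The applied fields are written as

$$h_\parallel=\omega\cos^2\beta+b,\qquad h_\perp=\omega\sin\beta\cos\beta,\qquad 0<\sin\beta<1/\sqrt3,\tag{3}$$

with $\beta$ acute and $b=O(L^{-2})$. For $b=0$ the vectors $\mathbf h_2=h_\parallel\mathbf e_z+h_\perp\mathbf e_x$ and $\mathbf h_1=\mathbf h_2-\omega\mathbf e_z$ are orthogonal, which is the strong-field form of the coexistence condition of [3]. Small $\beta$ is the vicinity of resonance. I put

$$\mu=\Gamma\cot\beta,\quad \nu=\sqrt{1-\mu^2},\quad\alpha=\omega\nu\sin\beta,\qquad\text{and assume}\quad 2\omega/\alpha\notin\mathbb Z.\tag{4}$$

The last condition involves only $\beta$ and $\Gamma$. Given $\beta$ and $\Sigma$, I take $\Gamma$ small, then $\delta$ small, then $L$ large and finally $\omega$ large. Constants $C,c>0$ do not depend on $L$ or $\omega$ unless this is stated.

First the *fast precession* is removed exactly. Components refer to the basis

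$$\mathbf e_1=\cos\beta\,\mathbf e_x-\sin\beta\,\mathbf e_z,\qquad\mathbf e_2=\sin\beta\,\mathbf e_x+\cos\beta\,\mathbf e_z,\qquad\mathbf e_3=-\mathbf e_y .$$

A new unit field $\mathbf n$ is defined by

$$\mathbf n=\frac{(\sinh\xi,\ \cos\phi,\ \sin\phi)}{\cosh\xi},\qquad
\mathbf m=\frac{(\nu\sinh\xi,\ \nu\cos\phi',\ \sin\phi'+\mu\cosh\xi)}{K},\tag{5}$$

where $\phi'=\phi+\alpha t$ and $K=\cosh\xi+\mu\sin\phi'$. The map $\mathbf n\mapsto\mathbf m$ is a rotation about $\mathbf e_1$ followed by the Möbius map $\mathbf n\mapsto(\nu n_1,\nu n_2,n_3+\mu)/(1+\mu n_3)$ (for such maps in spin dynamics see [9]). It is smooth on the whole sphere and sends the poles $\pm\mathbf e_1$ to the domain magnetisations $\mathbf m_\pm=\pm\nu\mathbf e_1+\mu\mathbf e_3$.

The coordinate $\zeta=\xi+i\phi$ is conformal, with $|d\mathbf m|=\nu|d\zeta|/K$, and $-\mathbf m\times$ acts as multiplication by $i$. Let $[\mathbf B]=(K/\nu)^2\,\mathbf B\cdot(\partial_\xi+i\partial_\phi)\mathbf m$ denote the $\zeta$ component of the tangential part of $\mathbf B$. With $\zeta'=\xi+i\phi'$, differentiation of (5) gives

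$$[\mathbf e_1]=\frac{1-i\mu\sinh\zeta'}{\nu},\qquad[\mathbf e_2]=-\frac{\sinh\zeta'+i\mu}{\nu},\qquad[\mathbf e_3]=i\cosh\zeta',$$

$$[\Delta\mathbf m]=\Delta\zeta-\frac{\sinh\xi-i\mu\cos\phi'}{K}\,\nabla\zeta\cdot\nabla\zeta.\tag{6}$$

The terms of (1) proportional to $\omega$ contribute $\omega\sin\beta\,(i[\mathbf e_1]+\mu[\mathbf e_2])=i\alpha$ to $\partial_t\zeta'$. Hence, exactly,

$$\partial_t\zeta=\gamma\,[\Delta\mathbf m-m_z\mathbf e_z+b\,\mathbf e_z-\delta\,\mathcal D_{\omega t}\mathbf m],\qquad\gamma=\Gamma+i.\tag{7}$$

The large parameter now enters only through the angles $\omega t$ and $\alpha t$.

I analyse the *averaged equation* first and estimate the error later. Averaging over $\omega t$ replaces $\mathcal D_{\omega t}$ by its secular part $\overline{\mathcal D}$ [10], whose symbol in Cartesian components is $\mathrm{diag}(k_\perp^2/2,\,k_\perp^2/2,\,k_z^2)/k^2$. In the average over $\alpha t$, terms odd in $\cos\phi'$ drop out. With $R=(\cosh^2\xi-\mu^2)^{1/2}$ the remaining averages are

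$$\Big\langle\frac1K\Big\rangle=\frac1R,\qquad\Big\langle\frac{\sin\phi'}K\Big\rangle=\frac{-\mu}{R(\cosh\xi+R)},\qquad\Big\langle\frac{\cos^2\phi'}K\Big\rangle=\frac1{\cosh\xi+R}.$$

Inserting $\mathbf e_z=-\sin\beta\,\mathbf e_1+\cos\beta\,\mathbf e_2$ and (6) leads to

$$\partial_t\zeta=\gamma\big\{\Delta\zeta-T\,(\nabla\zeta\cdot\nabla\zeta-q^2+\kappa_1\rho)\big\}+\gamma\big\langle[b\,\mathbf e_z-\delta\overline{\mathcal D}\mathbf m]\big\rangle,\tag{8}$$

where

$$T=\frac{\sinh\xi}R,\qquad\rho=\frac{\mu^2}{(\cosh\xi+R)^2},\qquad\kappa=\frac{1-3\sin^2\beta}2>0,$$

$$q^2=\kappa+\big(\tfrac12\Gamma^2-i\Gamma\big)\cos^2\beta,\qquad\kappa_1=\tfrac12(1-i\Gamma)^2\cos^2\beta.\tag{9}$$

The root $q=q_r+iq_i$ is chosen with $q_r>0$, so that $q_i<0$ and $q_r^2\ge\kappa$. The local part of (8), and its wall constructed below, correspond to those derived formally in other variables in [5].

By (6), a field $\mathbf B(\mathbf r)$ that is independent of both angles adds to the averaged $\partial_t\mathbf n$ the vector

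$$\lambda(\mathbf B)X,\qquad X=\mathbf e_1-n_1\mathbf n,\qquad\lambda=\frac{\gamma(B_1-i\mu B_2)}\nu,\qquad\mathrm{Re}\,\lambda=\frac\Gamma\nu(B_1+B_2\cot\beta).\tag{10}$$

This vector vanishes at the poles.

Eq. (8) is invariant under shifts of $\phi$. On the infinite cylinder it is also invariant under translation and reflection of $z$. For $b=0$ it admits in addition the spin rotation by $\pi$ about $\mathbf e_3$, which commutes with the Möbius map, the anisotropy and $\overline{\mathcal D}$, and only reverses $\alpha t$. Together these give the symmetry $\zeta(z)\to-\zeta(-z)$.

The estimates require a *chart which is regular at the poles*. Let $\mathbf c(z)$ be a curve on the sphere and $\mathbf E(z)$ a unit tangent field parallel along it, with $i\mathbf E=-\mathbf c\times\mathbf E$. Neighbouring states are written as

$$\mathbf n=\frac{(1-|\psi|^2/4)\,\mathbf c+\psi\,\mathbf E}{1+|\psi|^2/4}.\tag{11}$$

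This chart is conformal, so (7) and (8) become semilinear equations $\partial_t\psi=\gamma\Delta\psi+F$, with $F$ at most quadratic in $\nabla\psi$. Let $\|\cdot\|$ be the norm of the space $Y$ of $H^{7/4}$ functions with Neumann condition, the domain of $(1-\Delta)^{7/8}$. Since $Y\subset L^\infty\cap W^{1,4}$, the nonlinearity is smooth from $Y$ to $L^2$.

I use the following standard facts [11], complexifying real-linear operators where needed. If $\mathcal B:Y\to L^2$ is bounded, $\gamma\Delta+\mathcal B$ generates an analytic semigroup, which maps $L^2$ to $Y$ with norm $O(t^{-7/8})$ for bounded $t$. It decays exponentially on a spectral subspace whose spectrum has real part below $-c$. A spectral gap, and the total multiplicity of the eigenvalues it isolates, survive small changes of $\mathcal B$. Solutions of the semilinear equation are unique, exist as long as they stay bounded in $Y$, and are Hölder continuous in $Y$ for $t>0$.

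Consider now a *single wall* on the infinite cylinder, at first for $b=\delta=0$. Because $d\rho/d\xi=-2T\rho$, the ansatz $\partial_z\zeta=p(\rho)$ gives a stationary solution of (8) if the graph of $p$ is invariant under

$$\dot p=p^2-q^2+\kappa_1\rho,\qquad\dot\rho=-2\rho\,\mathrm{Re}\,p.\tag{12}$$

The fixed point $(q,0)$ has the eigenvalues $2q$, $2\bar q$ and $-2q_r$. Its stable manifold is therefore a smooth graph $p=q+O(\rho)$, over an interval independent of small $\Gamma$. As $\rho\le\mu^2/\cosh^2\xi$, integration from $\zeta=0$ yields an odd wall $\zeta_0(z)$ with $\xi_0=q_rz+O(\mu^2)$. In this paragraph and the next three, the constants in $O$ and $C$ are independent of $\Gamma$.

For its *linear stability* take this wall as the curve $\mathbf c$. The parallel unit field has the $\zeta$ component $g=\exp\int_0^zp\tanh\xi_0\,dz$, so a small deviation of $\zeta$ is $v=g\psi$. Linearisation of (8) gives

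$$\partial_tv=\gamma(\Delta v-2Tp\,\partial_zv-U\,\mathrm{Re}\,v),$$

with $U=O(\mu^2)$ exponentially localised. Both $Tp$ and $g'/g$ equal $q\tanh(q_rz)$ up to $O(\mu^2)$, together with their derivatives. Consequently

$$\partial_t\psi=\mathcal A_0\psi=-\gamma(A_-A_+-\Delta_\perp)\psi+\mathcal E\psi,\qquad A_\pm=\pm\partial_z+q\tanh(q_rz),\tag{13}$$

where $\mathcal E$ is real-linear, of first order in $\partial_z$, and has coefficients $O(\mu^2)$. Far from the wall $\mathcal A_0$ tends exponentially to $\gamma(\Delta-q^2)$. Translation and rotation supply the exact zero modes $Z_1=p/g$ and $Z_2=i/g$.

The operator $\mathcal A_0$ is not self-adjoint, but the factorisation [12] controls it. In

$$A_+A_-=-\partial_z^2+q^2\tanh^2(q_rz)+qq_r\,\mathrm{sech}^2(q_rz)\tag{14}$$

the potential is a convex combination of $q^2$ and $qq_r$. By (9), both $\mathrm{Re}(\gamma q^2)$ and $\mathrm{Re}(\gamma qq_r)$ are at least $\Gamma\kappa$. The operator $A_+:H^1(\mathbb R)\to L^2(\mathbb R)$ is onto, with kernel $\psi_0=\cosh^{-q/q_r}(q_rz)$. The functional $\ell\psi=\int\psi_0\psi\,dz$ obeys $\ell A_-=0$, and $\ell\psi_0\ne0$ for small $\Gamma$. With $\Psi=A_+\psi$, the quantity $\mathcal N=|\Psi|_2^2+|\ell\psi|^2$ is therefore equivalent to the squared $H^1$ norm, uniformly in $\Gamma$. For the amplitude of a Neumann mode of $\Sigma$ with eigenvalue $k^2$, eqs. (13) and (14) give

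$$\begin{aligned}\tfrac12\dot{\mathcal N}&\le-\Gamma\big(|\partial_z\Psi|_2^2+\kappa|\Psi|_2^2+k^2\mathcal N\big)+C\mu^2\mathcal N^{1/2}\big(|\partial_z\Psi|_2+\mathcal N^{1/2}\big)\\&\le-\Gamma\big(\kappa|\Psi|_2^2+k^2\mathcal N\big)+C\Gamma^2\mathcal N.\end{aligned}\tag{15}$$

For small $\Gamma$ all modes with $k\ne0$ thus decay at a common exponential rate.

For $k=0$, let $\mathcal Z$ be the real-linear map from $\mathbb C$ to the span of $Z_1,Z_2$ with $\ell\mathcal Z=1$. The function $\tilde\psi=\psi-\mathcal Z\ell\psi$ has $\ell\tilde\psi=0$ and solves (13) with $(1-\mathcal Z\ell)\mathcal E$ in place of $\mathcal E$. For it $\mathcal N=|\Psi|_2^2$, so by (15) it decays like $e^{-\Gamma\kappa t/2}$. Since $\partial_t\ell\psi=\ell\mathcal E\tilde\psi$, the total change of $\ell\psi$ is at most $C\mu^2/\Gamma$ times the initial $H^1$ norm. Hence $e^{t\mathcal A_0}$ converges exponentially to a projection onto $Z_1,Z_2$, which is bounded in $L^2(\Sigma;H^1(\mathbb R))$ uniformly in $\Gamma$. By smoothing, the convergence also holds in $L^2$ and $Y$. The vector $X$ has the coordinate $1/g=(Z_1-q_iZ_2)/q_r+O(\mu^2)$. The $Z_1$ component of its projection is therefore $1/q_r+O(\mu^2)>0$. From here on $\Gamma$ is fixed.

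Next the *dipolar field* is included. Cut the cylinder into slices of unit length. The operator $\overline{\mathcal D}$ has norm at most 1 in $L^2$ and a kernel $O(|\mathbf r|^{-3})$, so its block between slices $i$ and $k$ has norm at most $C(1+|i-k|)^{-3}$. This has three consequences.

(a) The field of a bounded magnetisation is bounded in $L^2$ on every slice. For $|\psi|\le1$, the first and second derivatives of the dipolar term in (8) are thus $O(\delta)$ as maps from $Y$ to $L^2$, whatever the length of the sample and the number of walls.

(b) $\overline{\mathcal D}$ is bounded on the space $L^2_*$ of functions $f$ with $(1+|z|)^{9/4}f\in L^2$. Indeed, the sequence $(1+|i|)^{-3}$ lies in the corresponding weighted $\ell^2$, which is contained in $\ell^1$ and is closed under convolution.

(c) The coupling across distances of order $L$ has norm $O(L^{-2})$. The commutator with a cutoff varying on the scale $L$ is $O(L^{-1})$, since its kernel is bounded by $CL^{-1}|\mathbf r|^{-2}$.

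Let $\mathbf m^\circ$ be the step function equal to $\mathbf m_\pm$ on the two sides of the wall, and split $\mathbf m=\mathbf m^\circ+(\mathbf m-\mathbf m^\circ)$. The first part is independent of the angles, so by (10) its contribution carries the decaying factor $X$. The second part is bounded by $C|\mathbf n\mp\mathbf e_1|$. By (a) and (b), the right-hand side of (8) with $b=0$ is therefore a smooth map from the weighted Neumann space $H^2_*$ to $L^2_*$.

The symmetry $\zeta(z)\to-\zeta(-z)$ shows that this map preserves odd $\psi$. On odd functions $\mathcal A_0$ is invertible, because $Z_1$ and $Z_2$ are even. It is also invertible in the weighted spaces, since conjugation by the equivalent weight $(1+\epsilon^2z^2)^{9/8}$ changes it by $O(\epsilon)$. The implicit function theorem now gives a stationary wall $\mathbf n_{\rm w}(x,y,z)$ with $\psi=O(\delta)$ in $H^2_*$. Its first two $z$ derivatives also lie in $H^2$. This follows by taking difference quotients in $z$, which commute with $\overline{\mathcal D}$ and the boundary condition, and using that $H^2\subset Y$ with an interpolation inequality.

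The linearisation $\mathcal A$ at $\mathbf n_{\rm w}$ differs from $\mathcal A_0$ by $O(\delta)$. It again has two exact zero modes, $\partial_z\mathbf n_{\rm w}$ and $\mathbf e_1\times\mathbf n_{\rm w}=iX$, which are denoted by $Z_1$ and $Z_2$ from now on. For small $\delta$ they exhaust the spectrum near zero. With $\Pi$ the spectral projection onto them,

$$\|(e^{t\mathcal A}-\Pi)f\|\le Ce^{-ct}\min\big(\|f\|,\ t^{-7/8}|f|_2\big),$$

$$\Pi(\lambda X)=M\,\mathrm{Re}\,\lambda\;Z_1+(M'\,\mathrm{Re}\,\lambda+\mathrm{Im}\,\lambda)\,Z_2,\qquad M>0.\tag{16}$$

Here $M$ and $M'$ are real constants, and the mobility $M$ is positive by continuity in $\delta$.

I return to the finite sample and construct *patterns with $N$ walls*. Let $0=s_0<s_1<\dots<s_{N+1}=1$. Let $u$ equal $\pm1$ alternately on the intervals between these points and vanish outside $(0,1)$. Its jumps $Q_j$ alternate in sign, with modulus 2 at the walls and 1 at the ends. Put $\sigma_j=Q_j/2$ and $\bar u=\int u=-\sum_jQ_js_j$. For a fixed real $\eta$ define

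$$W(s_1,\dots,s_N)=-\sum_{0\le i<k\le N+1}\frac{Q_iQ_k}{s_k-s_i}-\eta\,\bar u,\tag{17}$$

$$G=\frac{\delta\,|\Sigma|\,(1+3\cos2\beta)}{16\pi}>0,\qquad b=\frac{2G\nu\sin\beta}{\cos2\beta}\,\frac\eta{L^2}.\tag{18}$$

The sublevel sets of $W$ are compact. To see this, note that for fixed $i$ the terms $-Q_iQ_k/(s_k-s_i)$ alternate in sign, decrease in modulus and start positive. Their sum is thus nonnegative, and at least the first term minus the modulus of the second. If some intervals shrink to zero, the sum belonging to the last of them diverges. I work on one sublevel set, where all intervals are longer than some $5a>0$.

The $j$th wall $\mathbf n^j$ is $\mathbf n_{\rm w}$, evaluated at $\sigma_j(z-Ls_j)$ and rotated about $\mathbf e_1$ by an arbitrary angle $\phi_j$. The pattern $\mathbf n^*(s,\phi)$ equals $\mathbf n^j$ within the distance $aL$ of $z=Ls_j$. Between the distances $aL$ and $2aL$ its stereographic deviation from the pole is cut off smoothly, and elsewhere $\mathbf n^*=u\,\mathbf e_1$. The same construction with the wall for $\delta=0$ supplies the curve $\mathbf c$ in (11).

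Below, $o(1)$ refers to $L\to\infty$ and is uniform in $s$ and $\phi$. The tails of $X$, $Z_1$ and $Z_2$ at distances of order $L$ are $o(1)$, and I do not distinguish these functions from their truncations.

The *force on the walls* is obtained from the right-hand side $f$ of (8) at $\mathbf n^*$. I claim that, in $L^2$,

$$f=\sum_j\lambda_jX_j+O(L^{-9/4}),\qquad\lambda_j=O(L^{-2}),\qquad\sigma_j\,\mathrm{Re}\,\lambda_j=\frac{\Gamma G}{L^2}\frac{\partial W}{\partial s_j},\tag{19}$$

where $X_j=X(\mathbf n^j)$. Split the magnetisation again into its step function $\mathbf m^\circ$, now continued by zero outside $V$, and the remaining wall cores. Away from the slabs $|z-Ls_j|\le2aL$ the local terms and $X$ vanish, and the field of the cores is $O(L^{-9/4})$ by (b). In the $j$th slab, subtract the stationary equation of $\mathbf n^j$. The cutoff and the other cores again contribute $O(L^{-9/4})$.

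What remains is the angle-independent field $b\,\mathbf e_z-\delta\overline{\mathcal D}(\mathbf m^\circ-\mathbf m^\circ_j)$, where $\mathbf m_j^\circ$ is the step function of $\mathbf n^j$. Its sources lie at least $3aL$ from the slab. Along the axis the kernel is $(1-3\mathbf e_z\mathbf e_z^T)/4\pi|z|^3+O(|z|^{-4})$, so this field equals

$$\mathbf B_j=b\,\mathbf e_z-\frac{\delta|\Sigma|}{4\pi}(1-3\mathbf e_z\mathbf e_z^T)\int\frac{\mathbf m^\circ-\mathbf m_j^\circ}{|z-Ls_j|^3}\,dz\tag{20}$$

up to $O(L^{-3})(1+|z-Ls_j|)$. As $X_j\in L^2_*$, the first part of (19) follows with $\lambda_j=\lambda(\mathbf B_j)$.

The $\mathbf e_3$ component of the integral in (20) does not enter $\lambda_j$. Integrating the steps one by one, its $\mathbf e_1$ component is

$$\frac{\nu}{2L^2}\,\frac\partial{\partial s_j}\sum_{i\ne j}\frac{Q_i}{|s_i-s_j|}.$$

The combination $B_1+B_2\cot\beta$ in (10) equals $\cos2\beta/\sin\beta$ for $\mathbf B=\mathbf e_z$, and $1+3\cos2\beta$ for $\mathbf B=(1-3\mathbf e_z\mathbf e_z^T)\mathbf e_1$. With (17) and (18) this completes the proof of (19).

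The *averaging error* is estimated for fixed $L$ over a fixed time $\tau$; the constants of this paragraph may depend on both. Let $\bar\psi$ be a bounded solution of (8), and let $F$ and $\bar F$ be the nonlinearities of (7) and (8). By Duhamel's formula and the singular Gronwall inequality [11], the solution of (7) with the same initial value exists on $[0,\tau]$ and is close to $\bar\psi$, provided that

$$\int_0^te^{(t-t')\gamma\Delta}(F-\bar F)\big(\bar\psi(t'),\omega t',\alpha t'\big)\,dt'$$

is small in $Y$. Omitting intervals of length $h$ at both ends costs $Ch^{1/8}$. On the rest, $\bar\psi$ and the semigroup are uniformly Hölder continuous and can be approximated by step functions of $t'$. For frozen $\bar\psi$, the function $F-\bar F$ is smooth in the angles and contains only the frequencies $j\omega+l\alpha$ with $|j|\le2$ and $(j,l)\neq(0,0)$. By (4) they exceed $c\,\omega$ in modulus, so each step contributes $O(1/\omega)$.

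The error therefore tends to zero as $\omega\to\infty$, uniformly in the pattern, the bound on the solution being fixed, and in the initial angles. I take $\omega\ge\omega_0(L)$ so large that it is below $L^{-3}$.

The *nonlinear stability* is proved by following the family of patterns, as is customary for slowly moving fronts [13], in steps of length $\tau$. Let $w$ be the difference between the coordinates of the solution and of $\mathbf n^*$. Let $\chi_j$ be a smooth cutoff equal to 1 within $aL/4$ of the $j$th wall and to 0 beyond $aL/2$, and put $\chi_0=1-\sum_j\chi_j$. Write $\mathcal A_j$ and $\Pi_j$ for the operators of (16) belonging to $\mathbf n^j$. At the start of a step set

$$\varepsilon=\|w\|+L^{-2},\qquad\varepsilon_\Pi=\sum_j\|\Pi_j\chi_jw\|,$$

and let $\vartheta$ stand for any quantity bounded by $C_\tau\varepsilon+o(1)$.

Under (8) one has $\partial_tw=\mathcal A^*w+f+O(\|w\|^2)$, where $\mathcal A^*$ is the linearisation at $\mathbf n^*$. For small $\varepsilon$ this implies $\|w\|\le C_\tau\varepsilon$ throughout the step. Multiplying by the cutoffs and using (c) and (19) gives, with errors in $L^2$,

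$$\partial_t(\chi_jw)=\mathcal A_j(\chi_jw)+\lambda_jX_j+O(\vartheta\varepsilon),\qquad\partial_t(\chi_0w)=\mathcal A_\infty(\chi_0w)+O(\vartheta\varepsilon).\tag{21}$$

The first equation is read on the infinite cylinder and the second on $V$. The operator $\mathcal A_\infty$ is $\gamma(\Delta-q^2)$ plus the dipolar and $b$ terms of $\mathcal A^*$. By (a) these terms have norm at most $C(\delta+|b|)$, with $C$ independent of $N$ and $L$. For small $\delta$ and large $L$, the semigroup $e^{t\mathcal A_\infty}$ therefore decays exponentially. This is the last condition on $\delta$.

Eqs. (16) and (21) now yield

$$\Pi_j\chi_jw(\tau)=\tau\,\Pi_j(\lambda_jX_j)+O(\varepsilon_\Pi+\vartheta\varepsilon),$$

$$\Big\|w(\tau)-\sum_j\Pi_j\chi_jw(\tau)\Big\|\le Ce^{-c\tau}\|w(0)\|+CL^{-2}+\vartheta\varepsilon,\tag{22}$$

with $C$ independent of $\tau$. Fix $\tau$ so that $Ce^{-c\tau}\le1/4$. The averaging error is absorbed in $\vartheta\varepsilon$, so (22) also holds for the exact equation (7).

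At the end of the step write $\Pi_j\chi_jw(\tau)=-\sigma_j\hat z_jZ_1+\hat\phi_jZ_2$, and shift $Ls_j$ by $\hat z_j$ and $\phi_j$ by $\hat\phi_j$. These shifts are $O(\varepsilon)$, and so is the change of chart. The derivatives of $\mathbf n^*$ with respect to $Ls_j$ and $\phi_j$ are $-\sigma_jZ_1$ and $Z_2$ up to $o(1)$, and its second derivatives are bounded in $Y$. The new deviation thus equals the remainder in (22) up to $O(\vartheta\varepsilon)$, and the new $\Pi_j\chi_j$ annihilate it to the same accuracy. For small $\varepsilon$ and large $L$, using (16) and (19),

$$\|w_{\rm new}\|\le\tfrac12\|w\|+CL^{-2},\qquad\varepsilon_{\Pi,\rm new}\le\vartheta\varepsilon,$$

$$\hat z_j=-\frac{\tau M\Gamma G}{L^2}\frac{\partial W}{\partial s_j}+O(\varepsilon_\Pi+\vartheta\varepsilon).\tag{23}$$

Iteration of (23) reduces $\varepsilon$ to $O(L^{-2})$ within $O(\ln L)$ steps, during which $s$ changes by $O(1/L)$. Afterwards $\vartheta=o(1)$ and $\varepsilon_\Pi=o(L^{-2})$, so every step changes $s$ by $-\tau M\Gamma GL^{-3}(\nabla W+o(1))$.

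Suppose that $W$ has no critical value in $[W_1,W_2]$, and that $W\le W_2$ initially. By compactness $|\nabla W|\ge c$ on a slightly wider shell $W_1-d\le W\le W_2+d$. For large $L$ the transient changes $W$ by less than $d/2$. Each later step in the shell lowers $W$ by at least $cL^{-3}$, and no such later step, in the shell or below it, changes $W$ by more than $CL^{-3}$. Hence $s$ never leaves the sublevel set $W\le W_2+d$, which closes the induction, and eventually it stays in $W\le W_1$. Interpolating $s$ and $\phi$ linearly between the steps, I arrive at the main result.

**Theorem.** *Let $\Sigma$ and $\beta$ be given as above. For every sufficiently small $\Gamma>0$ obeying (4), and then every sufficiently small $\delta>0$, the following holds. Choose any $N\ge1$, any real $\eta$ and any interval $[W_1,W_2]$ free of critical values of $W$. There are $\varepsilon_0,C,c>0$ and $L_0$ with the following property for all $L\ge L_0$ and $\omega\ge\omega_0(L)$.*

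*Every initial state which satisfies the boundary condition and lies at $H^{7/4}$ distance $\varepsilon_{\rm in}\le\varepsilon_0$ from an $N$-wall pattern with $W\le W_2$ gives a solution of (1), (2) for all $t\ge0$, and*

$$\big\|\mathbf n(t)-\mathbf n^*(s(t),\phi(t))\big\|_{H^{7/4}}\le C\big(\varepsilon_{\rm in}e^{-ct}+L^{-2}\big).\tag{24}$$

*After a time $O(\ln L)$ the walls obey*

$$\frac{ds}{dt}=-\frac{M\Gamma G}{L^3}\big(\nabla W+o(1)\big),\tag{25}$$

*and from some time on $W(s(t))\le W_1$.*

By Sard's theorem, $W_1=W_2$ can be chosen arbitrarily close to $\min W$. The walls then stay for ever near positions that minimise $W$. The bound (24) is also pointwise, and the radius $\varepsilon_0$ of the basin does not shrink as $L$ and $\omega$ grow. In the laboratory frame the domains precess rigidly with the pump, up to small corrections, while the walls carry out an additional precession with a frequency close to $\alpha$. The pump exceeds the resonant threshold $\Gamma h_\parallel$ of [3] by a factor close to $1/\mu$.

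The *macroscopic quantities* follow directly. After the transient, (24) and the integrable decay of the walls give the bulk magnetisation $\overline{\mathbf m}=\nu\bar u\,\mathbf e_1+\mu\,\mathbf e_3+O(1/L)$. For one wall, $W=8/(1-\bar u^2)-\eta\bar u-1$ is strictly convex. From any initial position in the interior the wall then settles, with an error that vanishes as $L\to\infty$, where

$$\eta=\frac{16\,\bar u}{(1-\bar u^2)^2}.\tag{26}$$

With (18), this is the magnetisation curve of the two-domain state as a function of the static field. For every $N$ the power absorption per unit volume is

$$P=\omega h_\perp\,\overline{\mathbf m}\cdot\mathbf e_3=\Gamma\omega h_\parallel\,\big[1+O(1/L)\big].\tag{27}$$

Near resonance this is the saturation value $\Gamma h_\parallel^2$ of the mean-field model [3], now obtained with the complete dipolar field.

The analogy with coexisting equilibrium phases drawn in [3] thus extends to the spatial structure. Although the system absorbs power steadily, its walls descend the potential $W$ as they would a free energy. Neighbouring walls repel each other, and the end faces repel the outermost walls. This is a selection mechanism of the kind anticipated in [4,5]. It fixes the positions but not the number of walls: since the conditions on $\Gamma$ and $\delta$ do not involve $N$, any finite collection of wall numbers is stable at the same applied fields in a long enough sample.

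The theorem has definite limits. It requires a cylinder along the static field, an easy-plane anisotropy that dominates the dipolar field, and a pump that is strong compared with both. I have not computed numerical values for these thresholds. The phases $\phi_j$ remain undetermined, and neither convergence to a particular quasiperiodic orbit nor the nucleation of domains from a uniform state is asserted. Nearly isotropic spheres at weak pumping, such as those of yttrium iron garnet, are not covered, and whether dynamic domains survive the stray field there remains open.

---

[1] H. Suhl, J. Phys. Chem. Solids **1**, 209 (1957).

[2] F. J. Elmer, J. Phys. Colloques **49**, C8-1597 (1988).

[3] T. Plefka, *Dynamic Domains above the Ferromagnetic Resonance Instability*, arXiv preprint (December 1993).

[4] T. Plefka, *Formation of Dynamic Domains in Strongly Driven Ferromagnets*, arXiv:chao-dyn/9501006.

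[5] T. Plefka, *Dynamic Domain Walls in Strongly Driven Ferromagnets*, arXiv:patt-sol/9504004.

[6] K. Mayes, *Dynamic Domains in Strongly Driven Ferromagnetic Films*, thesis, TU Darmstadt (2003); see also arXiv:nlin/0308017.

[7] Y. Gou, A. Goussev, J. M. Robbins and V. Slastikov, arXiv:1106.5808; R. Côte and R. Ignat, arXiv:2202.01005; R. Côte and G. Ferriere, arXiv:2212.14589.

[8] A. Huber, arXiv:1006.4768; A. Capella, V. Linse, C. Melcher, L. Morales and R. G. Plaza, arXiv:2602.11420.

[9] M. Lakshmanan and K. Nakamura, Phys. Rev. Lett. **53**, 2497 (1984); A. Galda and V. M. Vinokur, arXiv:1610.00762.

[10] J. H. Van Vleck, Phys. Rev. **74**, 1168 (1948).

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 1, 3 and 7, where the averaging method for parabolic equations is also treated; T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. IV.

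[12] L. Infeld and T. E. Hull, Rev. Mod. Phys. **23**, 21 (1951).

[13] J. Carr and R. L. Pego, Comm. Pure Appl. Math. **42**, 523 (1989).
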